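\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Serv}[1]{\mathrm{Serv}^{(#1)}}

\begin{document}
\title{The Capacity of PIR with Small Sub-Packetization\\ and Sublinear Upload}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user fetches one of $M$ records replicated on $N$ servers, and no $T$ servers may learn which one. As $M$ grows, the best download rate tends to $1-T/N$. This limit is reached with constant sub-packetization, but by schemes that upload $\Omega(M)$ bits.

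We determine the capacity when the sub-packetization is small and the upload is sublinear. It equals $\max\{0,1-2T/N\}$. Any scheme, linear or not, that works on $L$ bits of each record and exceeds this rate by $\delta$ must upload at least $M2^{-22L/\delta}-1$ bits. Conversely, building on a recent three-server distributed point function, we achieve every rate below $1-2T/N$ with constant $L$ and upload $2^{(\log\log M)^{O(1)}}$. Thus the optimal upload jumps from quasi-polylogarithmic to linear at a single rate. The result extends to every collusion pattern.
\end{abstract}

\section{Introduction}
Private information retrieval was introduced by Chor et al.~\cite{CGKS}. Each of $N$ servers holds the same records $W_1,\dots,W_M$. A user wishes to obtain $W_\theta$ so that any $T$ servers, after pooling their queries, know nothing about $\theta$.

The cost of PIR has been studied in two largely separate ways. The first takes one-bit records and counts all communication. For $T=1$ and a constant number of servers, this cost is known to be subpolynomial in $M$ \cite{Efr,DG,GR}, and it has just been reduced to $2^{O((\log\log M)^2)}$ \cite{PSM}. The second takes very long records, ignores the upload, and maximizes the \emph{rate}, the number of desired bits per downloaded bit. Sun and Jafar \cite{SJ1,SJ2} showed that the best rate is $\frac{1-T/N}{1-(T/N)^M}$.

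A high-rate scheme is run by cutting the records into stripes and applying the same queries to every stripe. The size of a stripe is the \emph{sub-packetization}. Zhang and Xu \cite{ZX} found the smallest sub-packetization of linear capacity-achieving schemes with answers of fixed length. It is exponential in $M$, and they asked how sub-packetization, rate and field size are related in general. If one settles for the limiting rate $1-T/N$, then constant sub-packetization and a fixed field suffice \cite{FGHK}. The queries, however, still contain a symbol for every record. When there are more records than bits in a record, this upload exceeds the download that was being optimized. We therefore ask which rates remain possible when the stripes are small and the queries are short.

\subsection{Related work}
For $T=1$, Tian, Sun and Chen \cite{TSC} minimized message size and upload within a class of schemes that attain the capacity exactly. Their upload is linear in $M$. The closest work to ours is by Fosli, Ishai, Kolobov and Wootters \cite{FIKW}. For each integer $k<N/T$ they obtain rate $1-kT/N$ with upload $O(M^{1/k})$, so every reduction of the upload exponent costs rate. For $T=1$ they also obtain subpolynomial upload at a rate that tends to $1$ as $N$ grows. The transformation of \cite{BIW} makes the subpolynomial schemes $T$-private, using a number of servers exponential in $T$.

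On the side of lower bounds, two servers with very short answers need a linear upload \cite{KdW,WdW}. We know of no earlier result that determines the best rate for general $N$ and $T$ under a sublinear bound on the upload.

\subsection{Our contribution}
Fix $N$, $T$ and a target rate $R>0$, and keep the sub-packetization bounded as $M\to\infty$. We show that the least possible upload is
\[
\begin{cases}
\text{at most }2^{(\log\log M)^{O(1)}}, & \text{if } R<1-2T/N,\\
\Theta(M), & \text{if } 1-2T/N<R\le 1-T/N .
\end{cases}
\]
So short queries cost exactly as much rate as doubling the number of colluding servers. The rate $1-2T/N$, which \cite{FIKW} reaches with upload $O(\sqrt M)$, cannot be improved even with upload $M^{0.99}$. The further losses of rate in \cite{FIKW} for smaller uploads are unnecessary. In particular, for $N>2T$ and any $\varepsilon>0$, a record of any length $\ell$ can be retrieved with
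\[
\Big(\frac{N}{N-2T}+\varepsilon\Big)\ell+2^{(\log\log M)^{O(1)}}
\]
bits of communication in total.

For the lower bound we show that, above the threshold, two coalitions together carry information about the desired record. We then adapt the argument of \cite{KdW,WdW}, in a matrix form close to \cite{BNR}, to answers of bounded entropy.

The construction uses the three-server distributed point function of the preprint \cite{PSM} as a black box. We apply it recursively to its own keys, following the player emulation of Hirt and Maurer \cite{HM}, until each piece of the record can safely be computed by $N-2T$ servers. The pieces are then packed into one symbol per server by share conversion, as in \cite{CDI,FIKW}. Different levels of the recursion may work modulo different primes, and we join them by rounding, as in modulus switching \cite{BV}.

For $T=1$ we also give a linear scheme that does not use \cite{PSM}. It has rate exactly $1-2/N$, subpolynomial upload and optimal sub-packetization. It requires a Mersenne prime of size at least $2N-3$.

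Section~\ref{sec:pre} gives the model and the results we quote. Section~\ref{sec:lb} proves the lower bound, Section~\ref{sec:scheme} builds the schemes, and Section~\ref{sec:con} concludes. General collusion patterns are treated in Appendix~\ref{app:pattern}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations and the PIR model}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. Vectors are rows. Superscripts refer to servers and subscripts to records. Throughout, $1\le T<N$.

The records $\cW_1,\dots,\cW_M$ are independent and uniform on $\{0,1\}^L$, and each of $\Serv1,\dots,\Serv N$ stores all of them. A scheme has two phases.
\begin{itemize}
\item \textbf{Query phase.} To retrieve $\cW_\theta$, the user draws queries $\cQ_\theta=(\cQ_\theta^{(1)},\dots,\cQ_\theta^{(N)})$ independently of the records. The query $\cQ^{(i)}_\theta$ is a string of $U_i$ bits and goes to $\Serv i$. The \emph{upload} is $U=\sum_iU_i$.
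\item \textbf{Response phase.} $\Serv i$ returns $\cA_\theta^{(i)}$, which is a fixed function of its query and the records. This function need not be linear, and its output may have variable length.
\end{itemize}
Two conditions are required.
\begin{itemize}
\item[(1)] \emph{Correctness:} $H(\cW_\theta\mid\cA^{[N]}_\theta,\cQ_\theta)=0$ for all $\theta\in[M]$.
\item[(2)] \emph{Privacy:} for each $\Gamma\subseteq[N]$ with $|\Gamma|\le T$, the distribution of $\cQ_\theta^\Gamma$ does not depend on $\theta$.
\end{itemize}
The download and the rate are
\[
D=\sum_{i=1}^N D_i,\quad\text{where } D_i=H(\cA_\theta^{(i)}\mid\cQ_\theta^{(i)}),\qquad\text{and}\qquad R=\frac LD .
\]
By privacy, $D_i$ does not depend on $\theta$. By correctness, $D\ge L$. The expected length of any prefix-free encoding of the answers is at least $D$, so our lower bound also applies to that measure. In the constructions we count the bits actually sent.

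We call $L$ the \emph{sub-packetization}. It is measured in bits, so it includes the field size: a scheme on $\ell$ symbols of $\F_{2^s}$ has $L=s\ell$. Longer records are handled stripe by stripe, with no further upload.

\begin{definition}\label{def:cap}
Let $0<\gamma<1$. A rate is $\gamma$-achievable if, for all large $M$, there is a scheme of at least that rate with $U\le M^\gamma$, and these schemes have $L=o(\log M)$. The capacity $\mathcal C_\gamma$ is the supremum of the $\gamma$-achievable rates, or $0$ if there are none.
\end{definition}

\subsection{Known results used in the proofs}
The lower bound needs only the matrix Khintchine inequality. Here $\|\cdot\|$ is the spectral norm.

\begin{lemma}[{\cite[Theorem 4.1.1]{Tropp}}]\label{lem:kh}
Let $G_1,\dots,G_M$ be real $d_1\times d_2$ matrices with $\|G_\theta\|\le S$, and let $\sigma_1,\dots,\sigma_M$ be independent uniform signs. Then
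$\E\,\|\sum_\theta\sigma_\theta G_\theta\|\le S\sqrt{2M\ln(d_1+d_2)}$.
\end{lemma}

A perfect three-server \emph{distributed point function} (DPF) \cite{GI,BGIK} on $\{0,1\}^n$ over $\F_p$, with key length $\kappa$, consists of a randomized map from points $x\in\{0,1\}^n$ to keys $k_1,k_2,k_3\in\{0,1\}^\kappa$, together with functions $E_1,E_2,E_3$ with values in $\F_p$. The distribution of each single key must not depend on $x$, and the keys must always satisfy
\begin{equation}\label{eq:dpf}
\sum_{t=1}^3E_t(k_t,z)=\begin{cases}1,&z=x,\\0,&z\in\{0,1\}^n\setminus\{x\}.\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 27]{PSM}}]\label{thm:dpf}
There is a constant $C\ge1$ such that, for every $n\ge2$, there are a prime $p(n)$ and a perfect three-server DPF on $\{0,1\}^n$ over $\F_{p(n)}$ with key length $\kappa(n)\le2^{C(\log n)^2}$.
\end{theorem}

We use nothing about the size of $p(n)$ or its dependence on $n$. The linear scheme for $T=1$ relies instead on matching vectors.

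\begin{theorem}[\cite{Gro}, see also \cite{Efr}]\label{thm:mv}
Fix distinct primes $p_1,p_2$. For some $m=2^{O(\sqrt{\log M\log\log M})}$ there are $u_1,\dots,u_M$ and $v_1,\dots,v_M$ in $\mathbb Z^m$ with the following property. Each $\langle u_i,v_j\rangle$ is $0$ or $1$ modulo $p_1$ and is $0$ or $1$ modulo $p_2$, and both residues are $0$ if and only if $i=j$.
\end{theorem}

\section{Lower bound on upload and sub-packetization}\label{sec:lb}
The aim of this section is the following bound.

\begin{theorem}\label{thm:lb}
Let $\delta>0$. Every PIR scheme with rate $R\ge\max\{0,1-2T/N\}+\delta$ satisfies
\begin{equation}\label{eq:lb}
M\le(U+1)\,2^{22L/\delta}.
\end{equation}
\end{theorem}

Section~\ref{sec:two} finds two coalitions whose answers are informative. Section~\ref{sec:bias} turns this information into a guess of one bit, and Section~\ref{s:pf} finishes the proof.

\subsection{Two coalitions learn about the record}\label{sec:two}
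\begin{lemma}\label{lem:split}
For all $\Gamma,\Gamma'\subseteq[N]$ and all $\theta$,
\[
I(\cW_\theta;\cA_\theta^{\Gamma},\cA_\theta^{\Gamma'}\mid\cQ_\theta)\ge L-\sum_{i\notin\Gamma\cup\Gamma'}D_i .
\]
\end{lemma}
\begin{proof}
Correctness gives $L=I(\cW_\theta;\cA_\theta^{[N]}\mid\cQ_\theta)$. By the chain rule, the answers from outside $\Gamma\cup\Gamma'$ contribute at most their entropy given the queries. That entropy is at most $\sum_{i\notin\Gamma\cup\Gamma'}D_i$.
\end{proof}

For the rest of this section we consider sets $\Gamma,\Gamma'$, each satisfying the privacy condition, such that
\begin{equation}\label{eq:info}
I(\cW_\theta;\cA_\theta^{\Gamma},\cA_\theta^{\Gamma'}\mid\cQ_\theta)\ge\delta D\qquad\text{for all }\theta\in[M].
\end{equation}
Since the left side is at most $L\le D$, we have $\delta\le1$. Abbreviate
\[
\cX=\cQ_\theta^\Gamma,\qquad\cY=\cQ_\theta^{\Gamma'},\qquad\cA=\cA_\theta^\Gamma,\qquad\cB=\cA_\theta^{\Gamma'} .
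\]
Let $\mu_\theta$ be the joint distribution of $(\cX,\cY)$. By privacy, its marginals $\mu$ and $\mu'$ do not depend on $\theta$. We discard the values of $\cX$ and $\cY$ that have probability zero.

\subsection{From information to the bias of one bit}\label{sec:bias}
Put $\tau=4L/\delta\ge4$ and $S=\lfloor2^\tau\rfloor+1$. Let $\tilde\cA$ equal $\cA$ if the value of $\cA$ has probability at least $2^{-\tau}$ given $\cX$, and let it be an erasure symbol otherwise. For each value of $\cX$ there are at most $S$ possible outcomes, which we relabel by elements of $[S]$. Hence $\tilde\cA=\alpha(\cX,\cW_{[M]})$ for a function $\alpha$ with values in $[S]$. This function does not depend on $\theta$, because the answer functions do not. Define $\tilde\cB=\beta(\cY,\cW_{[M]})$ from $\cB$ and $\cY$ in the same way.

\begin{lemma}\label{lem:bias}
Assume \eqref{eq:info}. For every $\theta$ there are a nonzero $s_\theta\in\{0,1\}^L$ and a function $g_\theta$ with values $\pm1$ such that
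\[
\E\big[(-1)^{\langle s_\theta,\cW_\theta\rangle}\,g_\theta(\cX,\cY,\tilde\cA,\tilde\cB)\big]\ge\delta\,2^{-L-2}.
\]
\end{lemma}
The proof is given in Appendix~\ref{app:bias}.

\begin{proposition}\label{prop:key}
Condition \eqref{eq:info} implies \eqref{eq:lb}.
\end{proposition}
\begin{proof}
For each $\theta$, define a matrix with rows indexed by pairs $(x,a)$ and columns by pairs $(y,b)$, where $a,b\in[S]$:
\[
G_\theta[(x,a),(y,b)]=\frac{\mu_\theta(x,y)}{\sqrt{\mu(x)\mu'(y)}}\,g_\theta(x,y,a,b).
\]
It has at most $S2^U$ rows and at most $S2^U$ columns. For unit vectors $\phi$ and $\psi$, the Cauchy--Schwarz inequality gives
\[
|\phi G_\theta\psi^{\top}|\le\Big(\sum_{x,y,a,b}\mu_\theta(x,y)\frac{\phi(x,a)^2}{\mu(x)}\Big)^{1/2}\Big(\sum_{x,y,a,b}\mu_\theta(x,y)\frac{\psi(y,b)^2}{\mu'(y)}\Big)^{1/2}=S .
\]
Thus $\|G_\theta\|\le S$.

To each database $w$ we attach the unit vectors
\[
\phi_w(x,a)=\sqrt{\mu(x)}\;\mathbf 1[\alpha(x,w)=a],\qquad\psi_w(y,b)=\sqrt{\mu'(y)}\;\mathbf 1[\beta(y,w)=b].
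\]
They do not depend on $\theta$. The number $\phi_wG_\theta\psi_w^\top$ is the mean of $g_\theta(\cX,\cY,\tilde\cA,\tilde\cB)$ when the database is $w$.

The signs $\sigma_\theta=(-1)^{\langle s_\theta,\cW_\theta\rangle}$ are independent and uniform. Summing Lemma~\ref{lem:bias} over $\theta$ and applying Lemma~\ref{lem:kh}, we get
\[
M\delta2^{-L-2}\le\E\Big[\phi_{\cW_{[M]}}\Big(\sum_\theta\sigma_\theta G_\theta\Big)\psi_{\cW_{[M]}}^\top\Big]\le\E\,\Big\|\sum_\theta\sigma_\theta G_\theta\Big\|\le S\sqrt{2M\ln(S2^{U+1})}.
\]
Since $S\le2^{\tau+1}$, it follows that
\[
M\le2^{2\tau+2L+7}\,\delta^{-2}\,(U+\tau+2).
\]
From $\tau=4L/\delta\ge4$ we have $2L\le\tau/2$, $7\le7\tau/4$, $\delta^{-2}\le2^{\tau/2}$ and $U+\tau+2\le(U+1)2^{3\tau/4}$. Therefore $M\le(U+1)2^{11\tau/2}$, which is \eqref{eq:lb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lb}}\label{s:pf}
\begin{proof}
Take the $\min\{N,2T\}$ servers with the largest $D_i$, and cover them by two sets $\Gamma,\Gamma'$ of size at most $T$. The remaining servers contribute at most $\max\{0,1-2T/N\}\,D$ to the download. As $L=RD$, Lemma~\ref{lem:split} yields \eqref{eq:info}. Now apply Proposition~\ref{prop:key}.
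\end{proof}

When the answers have fixed lengths, the same argument gives a bound for each record length.

\begin{corollary}\label{cor:len}
Fix $N>2T$, $q=2^s$ and $\ell$. Suppose that a record consists of $\ell$ symbols of $\F_q$, that $\Serv i$ always returns $\ell_i$ symbols, and that $U=o(M)$. Then, for large $M$,
\[
\sum_{i=1}^N\ell_i\ge\ell+2T\Big\lceil\frac{\ell}{N-2T}\Big\rceil .
\]
In particular, downloading exactly $\ell/(1-2T/N)$ symbols requires $(N-2T)\mid\ell$.
\end{corollary}
\begin{proof}
Suppose the inequality fails, and order the servers so that $\ell_1\ge\dots\ge\ell_N$. If $\sum_{i>2T}\ell_i\ge\ell$, then $\ell_{2T+1}\ge\lceil\ell/(N-2T)\rceil$, and the inequality would hold. So $\sum_{i>2T}\ell_i\le\ell-1$. Apply Lemma~\ref{lem:split} to the two halves of $[2T]$. It gives at least $s$ bits of information, while $D\le s\sum_i\ell_i$. Hence \eqref{eq:info} holds with $\delta=1/\sum_i\ell_i$, which is bounded below independently of $M$. Proposition~\ref{prop:key} then gives $U=\Omega(M)$, a contradiction.
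\end{proof}

\section{PIR schemes with quasi-polylogarithmic upload}\label{sec:scheme}
In this section $N>2T$ and $K=N-2T$. We prove the following.

\begin{theorem}\label{thm:ub}
For every $\varepsilon>0$ there are constants $L$ and $c$, depending only on $N,T,\varepsilon$, such that for all large $M$ there is a PIR scheme with sub-packetization $L$, rate at least $1-2T/N-\varepsilon$, and upload at most $2^{(\log\log M)^c}$.
\end{theorem}

\subsection{An example}
\begin{example}\label{eg}
Let $N=4$ and $T=1$. For simplicity, suppose that both DPFs used below work over the same field $\F_p$. Let $q\ge4$ be a power of $p$, and let the records lie in $\F_q^2$. Regard the database as the function $f(z)=W_z$.

The user creates keys $k_1,k_2,k_3$ for the point $\theta$. With $f_t(k)=\sum_zE_t(k,z)f(z)$, equation \eqref{eq:dpf} gives
\[
W_\theta=f_1(k_1)+f_2(k_2)+f_3(k_3).
\]
Sending $k_t$ to $\Serv t$ would give rate $1/3$. Instead, the user treats each $k_t$ as an index into the table $f_t$, which every server can compute. The user splits $k_t$ by a second DPF into three keys $k_{tj}$, indexed by $j\in[4]\setminus\{t\}$. Then $W_\theta$ is a sum of nine terms $f_{tj}(k_{tj})$. The key $k_{tj}$ is sent to servers $t$ and $j$:
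\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\Serv1$&$\Serv2$&$\Serv3$&$\Serv4$\\\hline
from $k_1$&$k_{12},k_{13},k_{14}$&$k_{12}$&$k_{13}$&$k_{14}$\\\hline
from $k_2$&$k_{21}$&$k_{21},k_{23},k_{24}$&$k_{23}$&$k_{24}$\\\hline
from $k_3$&$k_{31}$&$k_{32}$&$k_{31},k_{32},k_{34}$&$k_{34}$\\\hline
\end{tabular}
\end{center}
Each server has information about at most one of $k_1,k_2,k_3$, so $\theta$ stays hidden.

Fix pairwise linearly independent vectors $h_1,\dots,h_4\in\F_q^2$. Servers $t$ and $j$ both know $f_{tj}(k_{tj})$, and they write it as $ah_t+a'h_j$. Server $t$ adds $a$ to its answer, and server $j$ adds $a'$. The four answers then satisfy $\sum_iA^{(i)}h_i=W_\theta$. The rate is $2/4=1-2T/N$.
\end{example}

Two things are needed to generalize this. Every term must be known to $K$ servers while privacy holds against $T$ servers, and we must allow different primes at different levels.

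\subsection{Formal description of the general scheme}\label{sec:formal}
\emph{The tree.} Let $d=\binom NT-2\ge1$. We label each node $v$ of the complete ternary tree of depth $d$ with a family $\cF_v$ of $T$-subsets of $[N]$. The root receives all $T$-subsets. At an internal node $v$, fix three distinct members of $\cF_v$. The child $v_t$ receives $\cF_v$ with the $t$th of them removed. Consequently,
\begin{equation}\label{eq:maj}
\text{each }\Gamma\in\cF_v\text{ belongs to at least two of }\cF_{v_1},\cF_{v_2},\cF_{v_3}.
\end{equation}
The family of a leaf $w$ has two members, which cover at most $2T$ servers. Fix a set $B_w$ of $K$ servers outside both of them.

\emph{The parameters.} In Section~\ref{sec:par} we choose integers $m_1,\dots,m_{d+1}$ with
\begin{equation}\label{eq:fit}
m_1\ge\log M,\qquad\kappa(m_r)\le m_{r+1}\quad(r\in[d]).
\end{equation}
Write $p_r=p(m_r)$. We also choose an abelian group $\mathbb G$, an encoding of records as elements of $\mathbb G^K$, and an $N\times K$ matrix $H$, such that
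\begin{itemize}
\item[(g1)] for each $r\in[d]$ there is a \emph{rounding map} $[\,\cdot\,]_r$ from $\mathbb G^K$ to a subgroup that is a vector space over $\F_{p_r}$;
\item[(g2)] for each $K$-set $B\subseteq[N]$, every element of $\mathbb G^K$ equals $aH$ for some $a\in\mathbb G^N$ supported on $B$.
\end{itemize}

\emph{Part 1: Queries.} The user assigns a string $x_v\in\{0,1\}^{m_r}$ to each node $v$ of depth $r-1$. The root receives the binary encoding of $\theta-1$. For an internal node $v$ of depth $r-1$, the user runs the DPF of Theorem~\ref{thm:dpf} on $\{0,1\}^{m_r}$ at the point $x_v$, with fresh randomness. The $t$th key, padded with zeros to length $m_{r+1}$, becomes $x_{v_t}$. The query to $\Serv i$ consists of the strings $x_w$ for all leaves $w$ with $i\in B_w$.

\emph{Part 2: Answers.} The database defines a function $f_v$ with values in $\mathbb G^K$ at each node. At the root, $f_v(z)$ is the encoded record with index $z$, or $0$ if there is no such record. For an internal node $v$ of depth $r-1$, set
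\begin{equation}\label{eq:fv}
f_{v_t}(k)=\sum_{z\in\{0,1\}^{m_r}}E_t(k,z)\,[f_v(z)]_r\qquad(t=1,2,3),
\end{equation}
where $E_t$ belongs to the DPF on $\{0,1\}^{m_r}$ and ignores the padding of $k$. These functions do not depend on the queries, so all servers know them.

For each leaf $w$, the servers in $B_w$ compute $f_w(x_w)$. Using (g2) and a fixed rule, they all obtain the same vector $a_w\in\mathbb G^N$, supported on $B_w$, with $a_wH=f_w(x_w)$. Put $A=\sum_wa_w$. The $i$th coordinate $A^{(i)}$ involves only leaves with $i\in B_w$, so $\Serv i$ can compute it. It returns $A^{(i)}$, rounded if necessary as described below.

\subsection{Parameters of the scheme}\label{sec:par}
Fix an integer $b\ge N$, which will be large in terms of $N,T,\varepsilon$. Put
\[
L=Kb^2,\qquad P=3^d2^b,\qquad J=dP,\qquad e=\lceil K\log N\rceil+1 .
\]
Define $n_1=\max\{2,\lceil\log M\rceil\}$ and $n_{j+1}=\max\{n_j,\kappa(n_j)\}$ for $j\in[J]$.

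Sort the indices $j\in[J]$ into classes: one class for each prime $p\le P$, containing the $j$ with $p(n_j)=p$, and one class for all $j$ with $p(n_j)>P$. There are at most $P$ classes, so some class contains $d$ indices $j_1<\dots<j_d$. Let $m_r=n_{j_r}$ for $r\in[d]$, and let $m_{d+1}=n_{J+1}$. The sequence $(n_j)$ is nondecreasing, so \eqref{eq:fit} holds. There are two cases.

\emph{Case 1: $p_1=\dots=p_d=p\le P$.} Let $q$ be the least power of $p$ with $q\ge2^{b^2}$, and let $\mathbb G=\F_q$. Cut each record into $K$ strings of $b^2$ bits and map each string injectively into $\F_q$. Every rounding map is the identity. As $q\ge N$, we can take $H$ to be a Vandermonde matrix on $N$ distinct points, which gives (g2). Each server sends $A^{(i)}$ exactly. Since $q<P2^{b^2}$, this takes at most $b^2+b+2d$ bits.

\emph{Case 2: $p_r>P$ for all $r$.} Let $\mathbb G=\mathbb R/\mathbb Z$. Cut each record into $b$ pieces of $Kb$ bits, and run Part~2 on each piece with the same queries. A piece is read as an element of $(2^{-b}\mathbb Z/\mathbb Z)^K$. The map $[\,\cdot\,]_r$ rounds each coordinate to a nearest element of $\frac1{p_r}\mathbb Z/\mathbb Z$, which gives (g1).

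Let $H$ be the integer matrix with entries $H_{i,k}=i^{k-1}$. Any $K$ of its rows form a matrix that is invertible over $\mathbb R$. Lifting an element of $\mathbb G^K$ to $[0,1)^K$, applying this inverse and reducing modulo $1$ gives (g2). Each server sends a multiple $\hat A^{(i)}$ of $2^{-b-e}$ nearest to $A^{(i)}$. Over all $b$ pieces, it sends $b^2+eb$ bits.

\subsection{Properties of the scheme}
We verify privacy and correctness, and then compute the rate and the upload. This proves Theorem~\ref{thm:ub}.

\emph{Privacy.} It suffices to consider $|\Gamma|=T$. Let $V_\Gamma(v)$ be the list of the strings $x_w$, taken over the leaves $w$ in the subtree of $v$ with $B_w\cap\Gamma\ne\emptyset$. We claim that if $\Gamma\in\cF_v$, then the distribution of $V_\Gamma(v)$ given $x_v$ does not depend on $x_v$.

For a leaf, the list is empty by the choice of $B_v$. For an internal node, condition on the three keys $x_{v_1},x_{v_2},x_{v_3}$. The three lists $V_\Gamma(v_t)$ are then independent, and the distribution of the $t$th one depends only on $x_{v_t}$. By \eqref{eq:maj} and induction, two of these distributions are constant. So their product depends on a single key. The distribution of a single key does not depend on $x_v$, and averaging over it proves the claim. At the root, the claim is the privacy condition.

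\emph{Correctness.} By \eqref{eq:dpf} and \eqref{eq:fv}, each internal node $v$ of depth $r-1$ satisfies
\[
\sum_{t=1}^3f_{v_t}(x_{v_t})=[f_v(x_v)]_r=f_v(x_v)+\eta_v,
\]
where $\eta_v$ denotes the rounding error. Let $W\in\mathbb G^K$ be the encoding of the desired record, or of the piece under consideration. Summing over the tree,
\[
AH=\sum_{w\text{ leaf}}f_w(x_w)=W+\sum_{v\text{ internal}}\eta_v .
\]
In Case~1 every $\eta_v$ is zero, so the user computes $W=AH$.

In Case~2 there are fewer than $3^d/2$ internal nodes, and each coordinate of each $\eta_v$ is within $1/(2P)$ of $0$. In every coordinate their sum is therefore less than $3^d/(4P)=2^{-b-2}$ from $0$. Each column of $H$ has sum at most $N^K$. So replacing $A$ by $\hat A$ moves a coordinate of $AH$ by at most $N^K2^{-b-e-1}\le2^{-b-2}$. Hence each coordinate of $\hat AH$ is at distance less than $2^{-b-1}$ from that of $W$. The user rounds to multiples of $2^{-b}$ and recovers $W$ without error.

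\emph{Rate.} In both cases each server sends at most $b^2+c_0b$ bits, where $c_0=\max\{e,2d+1\}$ does not depend on $b$. Thus
\[
R\ge\frac{Kb^2}{N(b^2+c_0b)}=\Big(1-\frac{2T}N\Big)\frac b{b+c_0},
\]
which is at least $1-2T/N-\varepsilon$ once $b\ge c_0/\varepsilon$.

\emph{Upload.} There are $3^d$ leaves, so $U\le K3^dn_{J+1}$. Theorem~\ref{thm:dpf} gives $C\log n_{j+1}\le(C\log n_j)^2$, and so
\[
\log n_{J+1}\le(C\log n_1)^{2^J}.
\]
Here $J$ is a constant and $\log n_1=\log\log M+O(1)$. This gives the stated bound and completes the proof of Theorem~\ref{thm:ub}.

\begin{corollary}\label{cor:cap}
For all $1\le T<N$ and all $0<\gamma<1$,
\[
\mathcal C_\gamma=\max\Big\{0,\,1-\frac{2T}N\Big\}.
\]
\end{corollary}
\begin{proof}
If $U\le M^\gamma$ and $L=o(\log M)$, then \eqref{eq:lb} fails for each fixed $\delta>0$ and all large $M$. This gives the upper bound on $\mathcal C_\gamma$. Theorem~\ref{thm:ub} gives the lower bound.
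\end{proof}

For a fixed positive rate in $(1-2T/N,\,1-T/N]$ and bounded $L$, Theorem~\ref{thm:lb} gives $U=\Omega(M)$. The scheme of \cite{FGHK}, over a fixed field of characteristic $2$, has $U=O(M)$. This justifies the $\Theta(M)$ stated in the introduction.

\begin{remark}
Whenever $p_1=\dots=p_d$, Case~1 can be run over any extension field $\F_q$ with $q\ge N$. The scheme is then linear. It retrieves $N-2T$ symbols by downloading one symbol from each server, so its rate is exactly $1-2T/N$.
\end{remark}

\subsection{A linear scheme for $T=1$}
The next scheme uses only Theorem~\ref{thm:mv}. It combines the matching-vector techniques of \cite{Efr,BIKO,DG} with cross-subspace alignment \cite{JSJ}.

\begin{theorem}\label{thm:one}
Let $T=1$ and $N\ge3$. Fix $q=2^s\ge2N-2$ such that $q-1$ is prime. For every fixed $\ell$ there is a linear PIR scheme for records in $\F_q^\ell$ with upload $2^{O(\sqrt{\log M\log\log M})}$ that downloads $\ell+2\lceil\ell/(N-2)\rceil$ symbols.
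\end{theorem}

This meets Corollary~\ref{cor:len} for every $\ell$. In particular, $\ell=N-2$ gives rate exactly $1-2/N$ with the least possible number of symbols per record. The choice $q=2^{127}$ already covers every $N\le2^{126}$.

\begin{proof}
It suffices to retrieve $\ell\le N-2$ symbols by downloading one symbol from each of $\ell+2$ servers. A longer record is split into $\lceil\ell/(N-2)\rceil$ such blocks, with independent queries.

Take $u_j,v_j\in\mathbb Z^m$ from Theorem~\ref{thm:mv} for the primes $2$ and $q-1$. Choose distinct elements $\xi_1,\dots,\xi_{\ell+2},\zeta_1,\dots,\zeta_\ell$ of $\F_q$, and put $\lambda_{i,k}=\xi_i-\zeta_k\ne0$. For $z\in(\F_q^*)^m$ and $v\in\mathbb Z^m$, write $z^v=\prod_tz_t^{v_t}$. In additive expressions, integer vectors are read modulo $2$.

For each $k\in[\ell]$, the user draws $\rho_k\in(\F_q^*)^m$ and $r_k\in\F_q^m$ uniformly and independently. It sends to $\Serv i$ the vectors
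\[
z_{i,k}=\big(\rho_{k,t}\,\lambda_{i,k}^{u_{\theta,t}}\big)_{t\in[m]},\qquad y_{i,k}=r_k+\lambda_{i,k}^{-1}u_\theta\qquad(k\in[\ell]).
\]
For each single $i$ these vectors are independent and uniform, so privacy holds. The upload is $O(m)$. The server answers
\[
A^{(i)}=\sum_{j=1}^M\sum_{k=1}^{\ell}W_{j,k}\;z_{i,k}^{v_j}\big(\langle y_{i,k},v_j\rangle-\lambda_{i,k}^{-1}\big).
\]
Let $\pi_j,\pi_j'\in\{0,1\}$ be the residues of $\langle u_\theta,v_j\rangle$ modulo $2$ and modulo $q-1$. The coefficient of $W_{j,k}$ in $A^{(i)}$ is
\[
\rho_k^{v_j}\,\lambda_{i,k}^{\pi'_j}\big(\langle r_k,v_j\rangle+(\pi_j-1)\lambda_{i,k}^{-1}\big).
\]
If $j\ne\theta$, then $\pi_j=1$ or $\pi_j'=1$. In either case this is a polynomial of degree at most $1$ in $\xi_i$, with coefficients that do not depend on $i$. If $j=\theta$, it equals $\rho_k^{v_\theta}(\langle r_k,v_\theta\rangle-\lambda_{i,k}^{-1})$. Hence, for some $c',c''\in\F_q$ independent of $i$,
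\[
A^{(i)}=c'+c''\xi_i-\sum_{k=1}^\ell\frac{\rho_k^{v_\theta}W_{\theta,k}}{\xi_i-\zeta_k}\qquad(i\in[\ell+2]).
\]
These are $\ell+2$ linear equations in $c',c''$ and the $W_{\theta,k}$. If all $A^{(i)}$ vanish, then clearing denominators gives a polynomial of degree at most $\ell+1$ with $\ell+2$ roots. That polynomial is zero, so all the unknowns are zero. The system is therefore invertible, and the user obtains $W_\theta$.
\end{proof}

\section{Conclusions}\label{sec:con}
With small sub-packetization and sublinear upload, the capacity of $T$-private retrieval is $\max\{0,1-2T/N\}$. Every smaller rate is reached with quasi-polylogarithmic upload, and at constant sub-packetization every larger rate needs linear upload.

The results have three limitations. First, the lower bound says nothing when a stripe has a sufficiently large multiple of $\log M$ bits. Second, Theorem~\ref{thm:ub} approaches the threshold but need not attain it exactly. Third, that theorem concerns communication only: its exponent $c$ is very large, and the servers evaluate \eqref{eq:fv} by brute force.

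\appendices
\section{Proof of Lemma \ref{lem:bias}}\label{app:bias}
Given all the queries, the joint distribution of $(\cW_\theta,\cA,\cB)$ depends only on $(\cX,\cY)$. So \eqref{eq:info} reads $I(\cW_\theta;\cA,\cB\mid\cX,\cY)\ge\delta D$.

The variable $-\log\Pr[\cA\mid\cX]$ is nonnegative and has mean $H(\cA\mid\cX)\le D$. By Markov's inequality, $\cA$ is erased with probability at most $D/\tau$. The same holds for $\cB$. If neither is erased, then $(\cX,\cY,\tilde\cA,\tilde\cB)$ determines $(\cA,\cB)$. Otherwise $(\cA,\cB)$ adds at most $L$ bits of information about $\cW_\theta$. Therefore
\[
I(\cW_\theta;\tilde\cA,\tilde\cB\mid\cX,\cY)\ge\delta D-\frac{2LD}\tau=\frac{\delta D}2\ge\frac\delta2 .
\]

Let $\Pi$ be the conditional distribution of $\cW_\theta$ given $(\cX,\cY,\tilde\cA,\tilde\cB)$, and put $\hat\Pi(s)=\sum_w\Pi(w)(-1)^{\langle s,w\rangle}$. Since $\cW_\theta$ is uniform and independent of $(\cX,\cY)$, the mutual information above is the mean of $\sum_w\Pi(w)\log(2^L\Pi(w))$. By Jensen's inequality, Parseval's identity and $|\hat\Pi(s)|\le1$,
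\[
\sum_w\Pi(w)\log\big(2^L\Pi(w)\big)\le\log\Big(2^L\sum_w\Pi(w)^2\Big)=\log\Big(1+\sum_{s\ne0}\hat\Pi(s)^2\Big)\le2\sum_{s\ne0}|\hat\Pi(s)| .
\]
Taking means, some $s_\theta\ne0$ has $\E|\hat\Pi(s_\theta)|\ge\delta2^{-L-2}$. Let $g_\theta$ be the sign of $\hat\Pi(s_\theta)$, with the value $1$ where this quantity is zero or undefined. The expectation in the lemma then equals $\E|\hat\Pi(s_\theta)|$.\hfill$\square$

\section{Arbitrary collusion patterns}\label{app:pattern}
Let $\cF$ be a family of subsets that covers $[N]$, and require privacy against each $\Gamma\in\cF$. For a probability vector $y$ on $[N]$, write $y(\Gamma)=\sum_{i\in\Gamma}y_i$. Without restrictions on the upload or the sub-packetization, the capacity tends to $1-\min_y\max_{\Gamma\in\cF}y(\Gamma)$ as $M\to\infty$ \cite{YLK}. Under the restrictions of Definition~\ref{def:cap}, single coalitions are replaced by unions of two.

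\begin{theorem}
Let $\nu=\min_y\max_{\Gamma,\Gamma'\in\cF}y(\Gamma\cup\Gamma')$. Every scheme of rate at least $1-\nu+\delta$ satisfies \eqref{eq:lb}. Every positive rate below $1-\nu$ is achievable with constant sub-packetization and upload $2^{(\log\log M)^{O(1)}}$. Hence $\mathcal C_\gamma=1-\nu$.
\end{theorem}
\begin{proof}
For the lower bound, take $y_i=D_i/D$. Some $\Gamma,\Gamma'\in\cF$ have $y(\Gamma\cup\Gamma')\ge\nu$. Lemma~\ref{lem:split} then gives \eqref{eq:info}, and Proposition~\ref{prop:key} applies.

For the construction, assume $\nu<1$. Then no two members of $\cF$ cover $[N]$, so $|\cF|\ge3$. The value $\nu$ is that of a rational linear program, so it has an optimal solution $y_i=N_i/N'$ with nonnegative integers $N_i$. Let $\Serv i$ play the part of $N_i$ servers, giving $N'$ servers in total. Every union of two coalitions now misses at least $K=(1-\nu)N'$ of them, and $K$ is an integer.

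Run the scheme of Sections~\ref{sec:formal} and~\ref{sec:par} on these $N'$ servers, with this $K$, with $\cF$ at the root, and with $d=|\cF|-2$. The analysis uses only \eqref{eq:maj} and the existence of the sets $B_w$, so it applies unchanged. The rate tends to $K/N'=1-\nu$ as $b\to\infty$.
\end{proof}

\end{document}
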